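\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\Oc{{\mathcal O}}
\def\Fc{{\mathcal F}}
\def\Nc{{\mathcal N}}
\def\Gal{\mathrm{Gal}}
\def\Sym{\mathrm{Sym}}
\def\Kl{\mathrm{Kl}}
\def\GL{\mathrm{GL}}
\def\GO{\mathrm{GO}}
\def\GSp{\mathrm{GSp}}
\def\Spec{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Large Galois images for moments of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $2$-adic Galois representation attached to the $k$th symmetric
power moments of Kloosterman sums has open image in the group of orthogonal or
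symplectic similitudes if $k=7$ or $k\ge 9$. The same holds for the moments
twisted by the quadratic character. In the untwisted case we deduce the
corresponding $\ell$-adic statement for a set of primes $\ell$ of density one,
and the irreducibility of the nontrivial part of the symmetric power
$L$-function over $\F_q$ for a set of primes $q$ of density one.
\end{abstract}

\maketitle

\section{Statements}
\label{intro}

We write $\Gal(\Q)$ for the absolute Galois group of $\Q$ and $\chi$ for its
$\ell$-adic cyclotomic character. Frobenius elements are geometric, and density
means Dirichlet density. For $c\in\Q^{*}$ let $[c]:\Gal(\Q)\to\F_2$ be the
additive character of $\Q(\sqrt c)$. Thus $[cc']=[c]+[c']$, and $[c]=0$ exactly
when $c$ is a square.

Let $k$ be a positive integer and $q>k$ an odd prime. Let $\Kl$ be Deligne's rank
two sheaf on $\Gm$ over $\F_q$ whose trace function is
$z\mapsto-\sum_{y\in\F_q^{*}}\psi(y+z/y)$, and let $\mathcal L$ be the Kummer
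sheaf of the quadratic character. Put
$$H_q^{+}=H^1_{\mathrm{mid}}({\Gm}_{,\bar\F_q},\Sym^k\Kl),\qquad
H_q^{-}=H^1_{\mathrm{mid}}({\Gm}_{,\bar\F_q},\Sym^k\Kl\otimes\mathcal L),$$
where $H^1_{\mathrm{mid}}$ is the image of $H^1_c$ in $H^1$. These spaces are pure
of weight $k+1$, and the kernel of $H^1_c\to H^1_{\mathrm{mid}}$ has smaller
weights. Up to sign and elementary terms, their Frobenius traces are the $k$th
symmetric power moment of Kloosterman sums and its quadratic twist. Their
dimensions $n^{\pm}$ are given by
$$n^{\pm}=\frac{k\mp1}{2}\quad(k\text{ odd}),\qquad
n^{+}=2\Bigl\lfloor\frac{k-1}{4}\Bigr\rfloor,\quad
n^{-}=2\Bigl\lfloor\frac{k}{4}\Bigr\rfloor\quad(k\text{ even});$$
see \cite{FW,FSY}. The following statement is due to Yun \cite{Yun} and
Fres\'an--Sabbah--Yu \cite{FSY} for the sign $+$, and to Lim--Tu--Yu \cite{LTY}
for the sign $-$.

\begin{thm}
\label{known}
For every prime $\ell$ there is a semisimple $\ell$-adic representation
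$V^{\pm}_{k,\ell}$ of $\Gal(\Q)$ on which, for all but finitely many $q$,
Frobenius at $q$ has the same characteristic polynomial as on $H_q^{\pm}$.
\end{thm}

The representation $V^{+}_{k,\ell}$ comes from a motive $\mathrm M_k$ over $\Q$
with a $(-1)^{k+1}$-symmetric pairing. For $k\le 8$ it is described by characters
and classical modular forms \cite[Table 1]{FSY}. For general $k$ it is potentially
automorphic \cite{FSY}, but the theorem of Patrikis and Taylor \cite{PT} that
gives this does not decide whether it is irreducible. We settle this question for
$\ell=2$ and for a set of $\ell$ of density one, by finding the Zariski closure
$G^{\pm}_{k,\ell}$ of the image of $\Gal(\Q)$ in $\GL(V^{\pm}_{k,\ell})$.

\begin{thm}
\label{main}
Let $k=7$ or $k\ge9$. For both signs,
$$G^{\pm}_{k,2}=\GO_{n^{\pm}}\quad(k\text{ odd}),\qquad
G^{\pm}_{k,2}=\GSp_{n^{\pm}}\quad(k\text{ even}),$$
and the image of $\Gal(\Q)$ is open in $G^{\pm}_{k,2}(\Q_2)$. In particular,
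$V^{\pm}_{k,2}$ is absolutely irreducible over every number field.
\end{thm}

\begin{thm}
\label{otherl}
Let $k=7$ or $k\ge9$. For all $\ell$ in a set of density one, $G^{+}_{k,\ell}$ is
$\GO_{n^{+}}$ if $k$ is odd and $\GSp_{n^{+}}$ if $k$ is even.
\end{thm}

For odd $k$, Frobenius acts on $H_q^{+}$ as $q^{(k+1)/2}$ times an orthogonal
transformation $g$. This forces the eigenvalue $\det(g)q^{(k+1)/2}$ if $n^{+}$ is
odd, and the two eigenvalues $\pm q^{(k+1)/2}$ if $n^{+}$ is even and
$\det(g)=-1$. Let $P_q(T)\in\Z[T]$ be the characteristic polynomial of Frobenius
on $H_q^{+}$ with these forced factors removed. (Nothing is removed for even
$k$.) Write $2r$ for its degree. Its roots fall into pairs with product
$q^{k+1}$, so when they are distinct its Galois group lies in the group
$W(\mathrm B_r)$ of signed permutations.

\begin{thm}
\label{poly}
Let $k=7$ or $k\ge9$. For all $q$ in a set of density one, $P_q$ is irreducible
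over $\Q$ and its Galois group contains $W(\mathrm D_r)$. For these $q$ the group
equals $W(\mathrm B_r)$, except possibly when $k\equiv1\bmod 4$ and $\det(g)=1$.
\end{thm}

\begin{rem}
For the sign $+$, the omitted cases with $n^{+}\ge2$ are $k=5,6,8$. There the
groups are $\GO_2$, $\GL_2$, $\GL_2$, by modularity and \cite{Ribet}. We do not
prove Theorem \ref{otherl} for every $\ell$.
\end{rem}

\begin{rem}
The groups in Theorem \ref{main} are those that Broadhurst and Roberts predicted
for the \emph{motivic} Galois group of $\mathrm M_k$ \cite[Sect. 1]{FSY2}. The
motivic group only bounds the Galois image from above, and equality of the two is
a form of the Tate conjecture. Theorem \ref{main} gives this equality for
$\ell=2$ (Section \ref{tate}).
\end{rem}

The proof of Theorem \ref{main} computes the Galois action modulo $4$ in terms of
the characters $[c]$. Invariant subspaces are then controlled by a module over
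$\F_2$, and a remaining case of codimension one is excluded separately. This
technique for invariant subspaces is used by Zarhin for hyperelliptic jacobians
\cite[Sect. 2]{Zarhin}. The Kummer description of the Galois action on paths is
classical \cite{Ihara,Deligne}, and the passage from moments to the Laurent
polynomial $\sum(y_i+1/y_i)$ is taken from \cite{FSY}.

Section \ref{algebra} contains the algebraic part of the argument. In Section
\ref{sheaf} we realize the representations in a local system on the affine line.
Sections \ref{mod4} and \ref{inertia} treat the Galois action modulo $4$ and the
inertia at one auxiliary prime. Theorem \ref{main} is proved in Section
\ref{groups}, and Theorems \ref{otherl} and \ref{poly} in Section \ref{primes}.
Section \ref{tate} deals with Tate classes.

\section{Orders and invariant subspaces}
\label{algebra}

From now on $k=7$ or $k\ge9$. Put $I=\{-k,-k+2,\dots,k\}$. By Bertrand's postulate
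we may fix a prime $p\ge5$ and an index $s\in I$ with
$$k/2<p\le k,\quad s=p\quad(k\text{ odd});\qquad
k/4<p\le k/2,\quad s=2p\quad(k\text{ even}).$$
The set $J$ of multiples of $p$ in $I$ is $\{\pm s\}$ for odd $k$ and
$\{0,\pm s\}$ for even $k$.

Let $V$ be the $\Q_2$-vector space with basis $(\delta_a)_{a\in I}$, and let $e_a$
be the coordinate projector onto $\Q_2\delta_a$. Let $E,F$ be the matrices whose
only non-zero entries are
$$E_{a,a+2}=\frac{k-a}{2},\qquad F_{a,a-2}=\frac{k+a}{2}.$$
They are the standard nilpotent elements of $\mathfrak{sl}_2$ acting on $\Sym^k$.
The \emph{weight} of the edge $\{a,a+2\}$ is
$$E_{a,a+2}F_{a+2,a}=\frac{k-a}{2}\cdot\frac{k+a+2}{2}.$$
If $k$ is even, all weights are even. If $k$ is odd, they are alternately odd and
even, and the first and the last are odd.

For $|a-b|=2d$ put $w_{ab}=(E^d)_{ab}$ if $a\le b$ and $w_{ab}=(F^d)_{ab}$ if
$a\ge b$. Then $w_{-a,-b}=w_{ab}$, and $w_{ab}w_{ba}$ is the product of the
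weights of the edges between $a$ and $b$. Moreover $w_{ac}$ divides
$w_{ab}w_{bc}$, with equality if $b$ lies between $a$ and $c$. Therefore
$$\Oc=\{A\mid A_{ab}\in w_{ab}\Z_2\text{ for all }a,b\in I\}$$
is an order. The group $1+2\Oc$ is a pro-$2$-group, and $g\mapsto(g-1)/2$ is a
homomorphism from it to $\Oc/2\Oc$. Put
$$C=\exp(2E)-(-1)^k\exp(2F),\qquad T_a=1-e_aC,\qquad
v=\sum_{a\in I}(-1)^{(k+a)/2}\delta_a.$$
Let $\lambda_a$ be the $a$th row of $C$, so that
$T_a=1-\delta_a\otimes\lambda_a$. Let $\Gamma$ be the closed group generated by
the $T_a$.

\begin{lem}
\label{matrixC}
\begin{itemize}
\item[(i)] $C\in2\Oc$. Its diagonal entries are $2$ for odd $k$ and $0$ for even
$k$. For $a\ne b$, the $2$-adic integer $C_{ab}/2w_{ab}$ is a unit if and only if
$|a-b|$ is a power of $2$.
\item[(ii)] $\ker C=\Q_2v$. The $\Gamma$-module $V/\Q_2v$ is absolutely simple. It
has a nondegenerate invariant $(-1)^{k+1}$-symmetric form, for which
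$\delta_a^{\perp}=\ker\lambda_a$.
\end{itemize}
\end{lem}

\begin{proof}
For $|a-b|=2d>0$ we have $C_{ab}=\pm(2^d/d!)w_{ab}$. The $2$-adic valuation of
$2^d/d!$ is the sum of the binary digits of $d$. This gives (i).

The binomial theorem gives $Cv=0$. The matrix $(-1)^k\exp(-2E)\exp(2F)$ is the
$k$th symmetric power of the nontrivial unipotent matrix
$\left(\begin{smallmatrix}3&2\\-2&-1\end{smallmatrix}\right)$, so $\ker C$ is a
line. Let $B$ be the diagonal matrix with entries $\binom{k}{(k+a)/2}$. Then
$BE={}^{t}\!FB$, so $BC$ is $(-1)^{k+1}$-symmetric. For the form with matrix $BC$,
the operator $T_a$ is a reflection or a transvection along $\delta_a$. Finally,
over any extension of $\Q_2$, a $\Gamma$-stable subspace not contained in $\ker C$
contains some $\delta_a$. Since $C_{a\pm2,a}\ne0$, it contains all of them.
\end{proof}

\begin{defn}
A map $X:\Gal(\Q)\to\Oc$ is of \emph{Kummer type} if $X(\sigma)v=0$ for all
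$\sigma$ and if, for $a\ne0$ and $b\ne a$,
$$X_{ab}/w_{ab}\bmod 2=
\begin{cases}[1-b/a]&\text{if $|a-b|$ is a power of $2$},\\
0&\text{otherwise.}\end{cases}$$
\end{defn}

Since $w_{ab}$ is even for $|a-b|\ge4$, the condition $Xv=0$ determines the
diagonal:
\begin{equation}
\label{diag}
X_{aa}\bmod2=\frac{k-a}{2}\,[-2a]+\frac{k+a}{2}\,[2a]\qquad(a\ne0).
\end{equation}

\begin{thm}
\label{generation}
Let $X$ be of Kummer type, and let $N\subset V$ be a subspace stable under all
$X(\sigma)$. Suppose that $N$ contains $g\delta_s$ and $g'\delta_{-s}$ for some
$g,g'\in1+2\Oc$.
\begin{itemize}
\item[(i)] If $k$ is odd then $N=V$.
\item[(ii)] If $k$ is even and $\delta_0\in N$ then $N$ has codimension at most
$2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $L$ be the lattice with basis $w_{a,s}\delta_a$ for $a\ge0$ and
$w_{a,-s}\delta_a$ for $a\le0$. To a step from $b$ to $a=b\pm2$ attach the
$(a,b)$ entry of $E+F$ in this basis. On the side $a,b\ge0$ this entry is $1$ if
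the step moves away from $s$, and is the weight of the edge if it moves towards
$s$. The same holds on the side $a,b\le0$ with $-s$ in place of $s$. For odd $k$,
both steps between $1$ and $-1$ have entry $(k+1)/2$. In particular, $L$ is
$\Oc$-stable.

Let $\bar X$ be the matrix of $X$ on $L/2L$. Its diagonal is given by
\eqref{diag}. For $a\ne0,b$ we have $\bar X_{ab}=[1-b/a]$ if $|a-b|$ is a power of
$2$ and all steps of the monotone path from $b$ to $a$ have odd entries.
Otherwise $\bar X_{ab}=0$.

Let $\Nc$ be the space of linear forms $L\to\F_2$ that kill $N\cap L$. Its
dimension is the codimension of $N$. We view its elements as row vectors
$f:I\to\F_2$. The space $\Nc$ is stable under $f\mapsto f\bar X(\sigma)$. Since
$g\delta_s\equiv\delta_s$ and $g'\delta_{-s}\equiv\delta_{-s}$ modulo $2L$, every
$f\in\Nc$ satisfies $f(\pm s)=0$.

\smallskip
{\bf The case of odd $k$.} The edges of odd weight partition $I$ into pairs, which
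we call \emph{blocks}. The two blocks containing $\pm s$ are \emph{initial}. A
block lies \emph{beyond} a different block $B$ if it can be reached from $B$ by
steps with odd entries. This is a partial order, and $\bar X$ is block triangular
for it. Only an initial block can have blocks beyond it on both sides. Every
other block lies beyond at least one of its neighbours. On a block $\{c,c+2\}$
the matrix $\bar X$ is
\begin{equation}
\label{block}
\begin{pmatrix}[-2c]&[-2c]\\ [2(c+2)]&[2(c+2)]\end{pmatrix}.
\end{equation}
Its columns are equal, so the $\bar X(\sigma)$ are simultaneously triangularizable
over $\F_2$.

Suppose that $\Nc\ne0$. Then $\Nc$ contains a common eigenvector $f$, say
$f\bar X=\theta f$. Call a block \emph{terminal} if $f$ is non-zero on it and zero
beyond it. On a terminal block $\{c,c+2\}$ the vector $f$ is a left eigenvector of
\eqref{block}. The entries of \eqref{block} are non-zero characters, so
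\begin{equation}
\label{terminal}
f(c)=f(c+2)=1,\qquad\theta=[-c(c+2)].
\end{equation}
In particular, a terminal block is not initial.

Let $B'$ be terminal and let $B$ be a neighbour beyond which it lies. Write
$B=\{a,a+2\epsilon\}$ and $B'=\{a+4\epsilon,a+6\epsilon\}$ with $\epsilon=\pm1$.
Assume that $f$ vanishes on all blocks that lie beyond $B$ on the side opposite to
$B'$. Add the coordinates $a$ and $a+2\epsilon$ of $f\bar X=\theta f$. The rows of
$B$ cancel, and we obtain
$$[2\epsilon(a+4\epsilon)]+[\epsilon(a+6\epsilon)]+[\epsilon(a+4\epsilon)]
=\bigl(f(a)+f(a+2\epsilon)\bigr)\theta.$$
The left side is the character of twice an odd integer, and the right side is the
character of an odd integer. This is impossible.

Thus $B$ is initial, and there is a terminal block beyond $B$ on the other side as
well. By the same argument that block is adjacent to $B$. Write $B=\{u-1,u+1\}$,
where $u$ is even and non-zero. By \eqref{terminal},
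$$[-(u+3)(u+5)]=\theta=[-(u-3)(u-5)].$$
Hence $(u^2-17)^2-64$ is the square of an odd integer. This forces
$|u^2-17|=17$, which is impossible for $u\ne0$. So $\Nc=0$.

\smallskip
{\bf The case of even $k$.} Put $m=k/2$ and index the coordinates by $b=a/2$, so
that $s$ becomes $p$. Every $f\in\Nc$ vanishes at $0$ and $\pm p$. No path with odd
entries joins a positive index to a negative one. So the restrictions of the
elements of $\Nc$ to $\{1,\dots,m\}$ form a stable space $\Nc_{+}$, and by symmetry
it suffices to prove that $\dim\Nc_{+}\le1$.

On $\{1,\dots,m\}$ the matrix $\bar X$ is triangular with respect to the distance
from $p$, and $\bar X_{bb}=(m-b)[-1]$. Its column $1$ has no off-diagonal entry, so
the subspace $\{f\in\Nc_{+}\mid f(1)=0\}$ is stable. We show that this subspace is
zero. Otherwise it contains a common eigenvector $f$, with eigencharacter
$\theta$. Extend $f$ by zero to $\Z$ and put
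$$A_{-}(b)=\sum_{j\ge0}f(b-2^j)[-2^j(b-2^j)],\qquad
A_{+}(b)=\sum_{j\ge0}f(b+2^j)[2^j(b+2^j)].$$
The equation $f\bar X=\theta f$ reads
\begin{align}
A_{-}(b)&=f(b)\bigl(\theta+(m-b)[-1]\bigr)&&(b<p),\label{left}\\
A_{+}(b)&=f(b)\bigl(\theta+(m-b)[-1]\bigr)&&(b>p),\label{right}\\
A_{-}(p)&=A_{+}(p).\label{middle}
\end{align}

Suppose that $f$ is non-zero somewhere below $p$, and let $c\ge2$ be the least
point of its support. Then $\theta=(m-c)[-1]$. As long as $b<p$, equation
\eqref{left} gives the following in turn.
\begin{itemize}
\item At $b=c+1$ it is $[-c]=f(c+1)[-1]$. So $c$ is a square and $f(c+1)=1$.
\item At $b=c+2$ it is $[2(c+1)]=0$.
\item At $b=c+3$ it is $f(c+2)[-(c+2)]+[-1]=f(c+3)[-1]$. Since $c+2$ is not a
square, $f(c+2)=0$ and $f(c+3)=1$.
\item At $b=c+4$ it is $[c+3]=0$, which fails because $c$ is a square and $c>1$.
\end{itemize}
Therefore $p-c\le4$. Also $p-c\ne3$, because $2(p-2)$ is not a square. For
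$p-c=1,2,4$ we find respectively
$$A_{-}(p)=[-(p-1)],\qquad[2(c+1)],\qquad[c+3],$$
and in the last two cases $c$ is an odd square. All three characters are non-zero.
For the second one, note that if $c$ and $2(c+1)$ are both squares then
$c\equiv1\bmod3$, so $3$ divides $p=c+2$.

Suppose that $f$ is non-zero somewhere above $p$, and let $c'$ be the greatest
point of its support. Then $\theta=(m-c')[-1]$. If $c'-1>p$ then \eqref{right} at
$c'-1$ shows that $c'$ is a square and $f(c'-1)=0$. If $c'-2>p$ then \eqref{right}
at $c'-2$ gives $[2c']=0$, a contradiction. So either $c'=p+1$ and
$A_{+}(p)=[p+1]$, or $c'=p+2$ is an odd square and $A_{+}(p)=[2]$. Both characters
are non-zero, since $p\ge5$.

By \eqref{middle}, $f$ must be non-zero on both sides of $p$. Comparing the two
expressions for $\theta$, we get $c\equiv c'\bmod2$. If both are even then
\eqref{middle} says that $-(p-1)(p+1)$ is a square. If both are odd then they are
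odd squares that differ by $4$ or $6$. Neither can happen.
\end{proof}

\section{A local system on the affine line}
\label{sheaf}

Over $\Z[1/2]$ consider the map
$$\varphi:\Gm^k\to\A^1,\qquad\varphi(y)=\sum_{i=1}^k(y_i+1/y_i).$$
Let $x$ be the coordinate on $\A^1$, let $\pi$ be its structure morphism, and let
$U\subset\A^1$ be the complement of the sections $x=2a$ for $a\in I$. Let $P$ be
the summand of $R\varphi_{!}\Q_2[k](-1)$ on which the permutations of the $y_i$ act
by the sign. Define $\Fc$ by the distinguished triangle
\begin{equation}
\label{triangle}
\Fc\to P\to\pi^{!}R\pi_{!}P\to\Fc[1].
\end{equation}
Then $R\pi_{!}\Fc=0$, so $\Fc$ is unique up to a unique isomorphism. In particular,
it inherits the involution $\iota:(y,x)\mapsto(-y,-x)$.

\begin{lem}
\label{lisse}
The cohomology sheaves of $\Fc$ are lisse on the $\Z[1/2]$-scheme $U$.
\end{lem}

\begin{proof}
The cohomology sheaves of $R\pi_{!}P$ are lisse, so it suffices to treat
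$R\varphi_{!}\Q_2$. In every characteristic other than $2$, the critical points of
$\varphi$ are given by $y_i=\pm1$. Hence $\varphi$ is smooth over $U$. The part of
$\varphi-x$ on a proper face of its Newton polytope has the form
$\sum_{i\in S}y_i^{\pm1}$, and its zero scheme in the torus is smooth over $\Z$.
Choose a smooth projective toric scheme whose fan refines the normal fan of this
polytope. As in \cite{Khov}, the closure of $\{\varphi=x\}$ in it is smooth and
proper over $U$, and its boundary has relative normal crossings. The assertion
follows.
\end{proof}

If $k$ is odd, we take $x=0$ as the base point of $U_{\Q}$. If $k$ is even, we take
the tangential base point $\partial/\partial x$ at $0$ \cite[Sect. 15]{Deligne}.

\begin{prop}
\label{stokes}
In characteristic zero $\Fc$ is perverse. The fibre of the local system
$\Fc[-1]|_U$ at the base point can be identified with $V$ so that a standard
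system of loops around the points $2a$ acts by the $T_a$. If $k$ is even, the loop
around $0$ is the one given by the base point, and the stalk of $\Fc[-1]$ at $0$
is $\ker\lambda_0$.
\end{prop}

\begin{proof}
We work over $\C$, where $\Fc$ has a model with rational coefficients, and use the
Fourier transform of $\mathcal D$-modules. For $k=1$, the transform of $P$
restricts on $\Gm$ to the rank two Bessel connection, with exponential factors
$e^{\pm2t}$ at infinity. For general $k$, the K\"unneth formula gives the $k$th
symmetric power of this connection \cite[Sect. 2]{FSY}. The third term of
\eqref{triangle} affects the transform only at $t=0$. Since $R\pi_{!}\Fc=0$, the
transform of $\Fc$ is a direct image of this connection under the affine embedding
$\Gm\to\A^1$. So $\Fc$ is perverse.

We use the following theorem of D'Agnolo, Hien, Morando and Sabbah
\cite[Sect. 5]{DHMS}. Take a perverse sheaf on $\C$ with real singular points $x_a$,
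general fibre $\Psi$ and vanishing cycles $\Phi_a$. Form the canonical and variation
maps $u_a:\Psi\to\Phi_a$ and $v_a:\Phi_a\to\Psi$ along vertical half-lines, so that
the local monodromies are $1-v_au_a$. Then the Fourier transform has exponential
factors $e^{x_at}$ of multiplicity $\dim\Phi_a$. Its Stokes multipliers $S_{+}$ and
$S_{-}$ are upper unitriangular and lower triangular respectively, and
$S_{+}-S_{-}=(u_av_b)$.

For $k=1$, the nonconstant summand of $P$ has rank one and monodromy $-1$ at
$x=\pm2$. In suitable bases all $u_av_b$ equal $2$, so
$$S_{+}=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
S_{-}=-\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Stokes data are compatible with tensor operations. So for general $k$ the singular
points are the $2a$, each $\Phi_a$ is a line, and $(u_av_b)$ is conjugate to $C$ by
a diagonal matrix. Choose rational generators of the $\Phi_a$ so that the entries
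just above the diagonal agree. Then $(u_av_b)=C$.

The complex $\bigoplus_a\Phi_a\to\Psi$ formed by the $v_a$ computes
$R\pi_{!}\Fc=0$. Hence the images $\delta_a$ of our generators are a basis of
$\Psi$, and $u_a=\lambda_a$. We carry $\Psi$ to the base point along the vertical
half-line at $0$. For even $k$, the stalk at $0$ is computed by the surjection
$u_0$.
\end{proof}

The base point gives a representation $\rho:\Gal(\Q)\to\GL(V)$ whose image
normalizes $\Gamma$. By Lemma \ref{matrixC}(ii), it acts on $v$ by a character
$\omega$ and preserves the form on $V/\Q_2v$ up to scalars. For even $k$ it also
preserves the line $\Q_2\delta_0=(T_0-1)V$. Put
$$H=V,\quad M=H/\Q_2v\quad(k\text{ odd});\qquad
H=\ker\lambda_0,\quad M=H/\langle v,\delta_0\rangle\quad(k\text{ even}).$$
In both cases $H$ is the stalk of $\Fc[-1]$ at $0$. The space $M$ has dimension
$n^{+}+n^{-}$ and a nondegenerate form, for which $\Gal(\Q)$ acts by similitudes.

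\begin{prop}
\label{traces}
There is a decomposition of Galois modules $M=M^{+}\oplus M^{-}$ in which $M^{\pm}$
has semisimplification $V^{\pm}_{k,2}$. If $k$ is even then $M$ has no
one-dimensional subquotient.
\end{prop}

\begin{proof}
Let $q$ be a large prime, so that $H$ is also the stalk at $0$ in characteristic
$q$. Let $\mathcal K$ be the pullback of $\Kl$ by $t\mapsto t^2$. The substitution
$z=ty$ turns $t(y+1/y)$ into $z+t^2/z$. So the Fourier--Deligne transform of
$\Fc(1)$ over $\F_q$ is $\Sym^k\mathcal K[1]$ on $\Gm$, and it vanishes at $t=0$.
Fourier inversion gives an isomorphism of Frobenius modules
$$H\otimes\bar\Q_2\cong H^1_c(\Gm,\Sym^k\mathcal K)
=H^1_c(\Gm,\Sym^k\Kl)\oplus H^1_c(\Gm,\Sym^k\Kl\otimes\mathcal L).$$
The two summands are the eigenspaces of $\iota$, because $z$ is invariant under
$(t,y)\mapsto(-t,-y)$.

Thus exactly $\dim M$ of the Frobenius eigenvalues on $H$ have absolute value
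$q^{(k+1)/2}$, and the other one or two are smaller. The eigenvalues on $M$ are
permuted by $\alpha\mapsto\nu/\alpha$, where $\nu$ is the similitude factor. As
$\dim M\ge7$, we get $|\nu|=q^{k+1}$, and then no eigenvalue on $M$ is small. So the
kernel of $H\to M$ is the part of $H$ of weight $<k+1$. It is $\iota$-stable, and we
take for $M^{\pm}$ the eigenspaces of $\iota$ on $M$. The first assertion now follows
from the Chebotarev theorem.

By \eqref{triangle}, every simple subquotient of $M$ occurs, up to Tate twist, in
the cohomology of a variety over $\Q$. A character with this property is a power of
$\chi$ times a character of finite order, so its weight is even. For even $k$ the
weight of $M$ is odd.
\end{proof}

\section{The Galois action modulo 4}
\label{mod4}

\begin{thm}
\label{kummer}
We have $\rho(\Gal(\Q))\subset1+2\Oc$, and the map $X=(\omega^{-1}\rho-1)/2$ is of
Kummer type.
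\end{thm}

\begin{proof}
Let $\gamma_b$ be the path from the base point to a rational tangential point at
$2b$ that defines the loop $T_b$. In the fibre at the end of $\gamma_b$, the image
of the local monodromy minus $1$ is a Galois-stable line. The path $\gamma_b$
identifies it with $\Q_2\delta_b$. An element $\sigma\in\Gal(\Q)$ changes $\gamma_b$
by a loop in the geometric fundamental group. Therefore
$$\rho(\sigma)\delta_b=\varepsilon_bh_b\delta_b,$$
where $\varepsilon_b\in\Z_2^{*}$ and $h_b\in\Gamma$ is the image of that loop or of
its inverse. Since $\Gamma\subset1+2\Oc$, we get
$\rho(\sigma)=\sum_b\varepsilon_bh_be_b\in1+2\Oc$.

Let $n_{ab}\in\F_2$ be the winding number of this loop around $2a$. Then
$$h_b\equiv1+\sum_an_{ab}e_aC\bmod4\Oc.$$
The number $n_{ab}$ records the monodromy of $\sqrt{x-2a}$. For $a\ne0,b$, the
function $x-2a$ takes the non-zero values $-2a$ and $2b-2a$ at the ends of
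$\gamma_b$. Comparing the actions of $\sigma$ on their square roots, we find
$$n_{ab}=[-2a](\sigma)+[2b-2a](\sigma)=[1-b/a](\sigma).$$
Hence $X_{ab}(\sigma)\equiv n_{ab}C_{ab}/2\bmod2w_{ab}$, and Lemma \ref{matrixC}(i)
gives the required entries. The equality $Xv=0$ is the definition of $\omega$.
\end{proof}

\begin{rem}
For $k=7$ the blocks \eqref{block} have the non-zero characters $[-3]$ and $[-35]$,
each twice. This agrees with the determinant $\left(\frac{\cdot}{105}\right)$ found
in \cite{Yun}.
\end{rem}

\section{Inertia at $p$}
\label{inertia}

Fix an element $\tau$ of an inertia group at $p$ with $[p](\tau)=1$. Then
$[c](\tau)$ is the parity of the $p$-adic valuation of $c$, and $\chi(\tau)=1$.

\begin{lem}
\label{local}
There are elements $g_a\in1+2\Oc$ for $a\in J$, with $g_0=1$ if $k$ is even, such
that $\rho(\tau)$ lies in the closed group generated by the $T_a'=g_aT_ag_a^{-1}$.
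Moreover, $\rho(\tau)\in\Gamma$.
\end{lem}

\begin{proof}
Let $S=\Spec W(\bar\F_p)[[x]]$, and let $S^{0}$ be the complement of the divisors
$x=2a$ for $a\in J$. For $a\notin J$ the function $x-2a$ is a unit on $S$, so $S^{0}$
maps to $U$. By Lemma \ref{lisse}, $\pi_1(S^{0})$ acts on $V$. Let $D$ be its image.
The base point lifts to $S^{0}$ over the fraction field of $W(\bar\F_p)$, so
$\rho(\tau)\in D$. By Theorem \ref{kummer}, $D\subset1+2\Oc$ is a pro-$2$-group.

The scheme $S$ is regular and simply connected. By purity of the branch locus, $D$
is normally generated by inertia groups along the removed divisors. These divisors
have generic characteristic zero and local parameters $x-2a$. So their inertia
groups act through conjugates $T_a'\in\Gamma$ of the $T_a$ under the image of
$\pi_1(U)$. For $a=0$ the base point provides $T_0$ itself. Finally, a normally
generating subset of a pro-$2$-group generates its Frattini quotient, and hence the
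group.
\end{proof}

Put $\delta_a'=g_a\delta_a$. If $k$ is odd, put $\Sigma=\Gal(\Q)$. If $k=2m$ is even,
the edges at $s$ have weights $(m-p+1)(m+p)$ and $(m-p)(m+p+1)$, the second edge
being absent if $m=p$. The even factors of these two products differ by $2p$. So
exactly one product is $\equiv2\bmod4$, and the other is divisible by $4$. Let
$c=s\pm2$ be the other end of the edge of weight $\equiv2\bmod4$, and put
$$\Sigma=\{\sigma\in\Gal(\Q)\mid[1-s/c](\sigma)=1\}.$$
The character $[1-s/c]$ is $[-(p-1)]$ or $[p+1]$, so it is non-zero. In both cases
$\Sigma$ is contained in no subgroup of index $2$.

\begin{prop}
\label{ranktwo}
The vectors $\delta'_{\pm s}$ lie in $H$, and their images form a basis of
$Y=(\tau-1)M$. For $\sigma\in\Sigma$ the operator $(\tau-1)\sigma$ is invertible on
$Y$. If $k$ is even, the trace of $\tau-1$ on $M$ is divisible by $8$.
\end{prop}

\begin{proof}
The identity $gh-1=(g-1)h+(h-1)$ and Lemma \ref{local} give
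$$\rho(\tau)-1=\sum_{a\in J}(T_a'-1)D_a=-\sum_{a\in J}\delta_a'\otimes\mu_a,
\qquad\mu_a=\lambda_ag_a^{-1}D_a,$$
where $D_a$ lies in the $\Z_2$-algebra generated by the $T_j'$. Modulo $4\Oc$, the
element $D_a$ is a scalar $d_a$ plus a linear combination of the $e_jC$ with
$j\in J$. So $\rho(\tau)-1\equiv-\sum d_ae_aC\bmod4\Oc$. Since $[2/s](\tau)=1$,
Theorem \ref{kummer}, applied to the entries $\pm(s,s-2)$, shows that $d_{\pm s}$ are
odd. Thus $D_{\pm s}\in1+2\Oc$.

For $a,b\in\{\pm s\}$ put
$$Z_{ab}=\mu_a\bigl(\rho(\sigma)\delta_b'\bigr)=(Ch)_{ab},\qquad
h=g_a^{-1}D_a\rho(\sigma)g_b\in1+2\Oc.$$
We claim that $\det Z\ne0$ for $\sigma\in\Sigma$. The product of the two
off-diagonal entries is divisible by $4w_{s,-s}w_{-s,s}$. If $k$ is odd, this is
divisible by $8$, while $Z_{aa}\equiv C_{aa}=2\bmod4$. The claim follows in this case.

If $k$ is even, there are $2p\ge10$ edges between $-s$ and $s$, so the off-diagonal
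product is divisible by $2^{12}$. Further,
$$Z_{ss}=\sum_{b\ne s}C_{sb}h_{bs},\qquad C_{sb}h_{bs}\in4w_{sb}w_{bs}\Z_2.$$
All terms with $b\ne c$ are divisible by $16$. Here $h\equiv D_s\rho(\sigma)\bmod4\Oc$
and $c\notin J$, so $h_{cs}\equiv2X_{cs}(\sigma)\bmod4w_{cs}$. Therefore
\begin{equation}
\label{sixteen}
Z_{ss}\equiv8\,[1-s/c](\sigma)\bmod16
\end{equation}
for every $\sigma$, and the same holds for $Z_{-s,-s}$. For $\sigma\in\Sigma$ the
determinant has valuation $6$. This proves the claim.

Let $V'=V$ for odd $k$ and $V'=V/\Q_2\delta_0$ for even $k$. The vectors
$\delta'_{\pm s}$ span a plane $Y'$ in $V'$ that contains $(\tau-1)V'$. The operator
$(\tau-1)\sigma$ has matrix $-Z$ on $Y'$. So $Y'=(\tau-1)V'$. Since $\rho(\tau)\in\Gamma$
fixes $v$, this operator kills $v$, and so $v\notin Y'$.

Let $k$ be even. As $\chi(\tau)=1$, the isometry $\rho(\tau)$ commutes with $T_0$ and
sends $\delta_0$ to $\pm\delta_0$. The diagonal entries of elements of $\Gamma$ are
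$\equiv1\bmod4$, so the sign is $+$. It follows that
$(\tau-1)V\subset\delta_0^{\perp}=H$, and hence $\delta'_{\pm s}\in H$.

For either parity, $Y'$ now maps isomorphically onto $(\tau-1)M$, which gives the
first two assertions. The last one is \eqref{sixteen} for $\sigma=1$.
\end{proof}

\section{The $2$-adic monodromy groups}
\label{groups}

\begin{prop}
\label{irreducible}
The Galois modules $M^{\pm}$ are absolutely simple, and $\tau-1$ has rank one on
each of them.
\end{prop}

\begin{proof}
Let $N\subset H$ be the preimage of the Galois submodule of $M$ generated by $Y$. By
Theorem \ref{kummer} and Proposition \ref{ranktwo}, it satisfies the hypotheses of
Theorem \ref{generation}. If $k$ is odd then $N=H$. If $k$ is even then
$\dim H/N\le1$, and $N=H$ by Proposition \ref{traces}. So $Y$ generates $M$.

Extend scalars to $\bar\Q_2$. We have shown that $\tau$ acts nontrivially on every
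non-zero quotient of $M$. Since $\Gal(\Q)$ acts by similitudes and $\tau$ is an
isometry, the same is true of every non-zero submodule. In particular, both summands
of the plane $Y=(\tau-1)M^{+}\oplus(\tau-1)M^{-}$ are lines. If $W$ were a proper
non-zero submodule of $M^{\pm}$, then $\tau-1$ would be non-zero on both $W$ and
$M^{\pm}/W$. Its rank on $M^{\pm}$ would then be at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a sign. By Propositions \ref{traces} and \ref{irreducible}, $W=M^{\pm}$ is
isomorphic to $V^{\pm}_{k,2}$. Put $G=G^{\pm}_{k,2}$ and $n=\dim W\ge3$.

By Poincar\'e duality on $H_q^{\pm}$ and the Chebotarev theorem,
$W\cong W^{\vee}\otimes\chi^{-k-1}$. So $W$ has a nondegenerate form, symmetric or
alternating, with multiplier $\chi^{-k-1}$. The isometry $\tau$ is a reflection in the
first case and a transvection in the second. For odd $k$ we have $1\in\Sigma$, so
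$\tau$ is not unipotent on $W$ and the form is symmetric. For even $k$, the traces of
$\tau-1$ on $M^{+}$ and $M^{-}$ lie in $\{0,-2\}$ and their sum is divisible by $8$. So
both vanish and the form is alternating.

Next we show that the identity component $G^{0}$ is irreducible on
$W\otimes\bar\Q_2$. The Galois image is a pro-$2$-group, so $G/G^{0}$ is a $2$-group.
If $G^{0}$ were reducible, Clifford theory would show that $W\otimes\bar\Q_2$ is induced
from a subgroup $G'$ of index $2$. (In the isotypic case, use that an irreducible
projective representation of a $2$-group is monomial.) Write
$W\otimes\bar\Q_2=W_1\oplus W_2$ accordingly. As $\dim W_i\ge2$ and $\tau-1$ has rank
one, $\tau$ preserves both summands and is trivial on one of them, say $W_2$. Take
$\sigma\in\Sigma$ with image outside $G'$. It maps the line $(\tau-1)W\subset W_1$ into
$W_2$. Then $(\tau-1)\sigma$ kills this line, contrary to Proposition \ref{ranktwo}.

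Thus the derived algebra of $\mathrm{Lie}(G)$ is semisimple, acts irreducibly, and is
normalized by a pseudo-reflection. By the theorem of Kazhdan--Margulis, Gabber and
Beukers--Heckman \cite[Theorems 1.4 and 1.5]{Katz}, such an algebra is
$\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. Ours preserves the form on
$W$, so it is $\mathfrak{so}_n$ for odd $k$ and $\mathfrak{sp}_n$ for even $k$. The
multiplier has infinite order, and for odd $k$ the group $G$ contains a reflection.
Hence $G$ is the whole group of similitudes.

The Lie algebra of the Galois image has the same derived algebra as its algebraic
envelope $\mathrm{Lie}(G)$, and the multiplier is non-zero on it. So it equals
$\mathrm{Lie}(G)$, and the image is open.
\end{proof}

\section{Other primes and Frobenius polynomials}
\label{primes}

In this section $V_\ell=V^{+}_{k,\ell}$, $G_\ell=G^{+}_{k,\ell}$ and $n=n^{+}$. We use
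the following results.

\begin{itemize}
\item[(a)] The $V_\ell$ form a weakly compatible system with distinct Hodge--Tate
weights. They carry $(-1)^{k+1}$-symmetric forms with multiplier $\chi^{-k-1}$
\cite[Sect. 5]{FSY}.
\item[(b)] The formal character of $G_\ell^{0}$ and the kernel of
$\Gal(\Q)\to G_\ell/G_\ell^{0}$ do not depend on $\ell$ (Serre; see
\cite[Sect. 6]{LP}).
\item[(c)] For $\ell$ in a set of density one, every irreducible summand of
$V_\ell\otimes\bar\Q_\ell$ is residually irreducible over $\Q(\zeta_\ell)$
\cite[Proposition 5.3.2]{BLGGT}.
\item[(d)] Let $W$ be a finitely ramified $\ell$-adic representation of $\Gal(\Q)$ with
$\ell\ge2(\dim W+1)$, residually irreducible over $\Q(\zeta_\ell)$. Suppose that $W$ is
symplectic with odd multiplier or orthogonal with even multiplier. Suppose also that
it is crystalline with distinct Hodge--Tate weights in an interval of length $\ell-2$.
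Then $W$ belongs to a weakly compatible system
\cite[Theorem C and Lemma 1.4.3]{BLGGT}.
\item[(e)] For $\ell$ in a set of density one, the Galois image contains the image of a
hyperspecial subgroup of the simply connected cover of the derived group of
$G_\ell^{0}$ \cite[Theorem 3.17]{Larsen}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{otherl}]
Take a large $\ell$ as in (c). By (b) and Theorem \ref{main}, a maximal torus of
$G_\ell\cap\mathrm{SL}_n$ has weights
$\pm\epsilon_1,\dots,\pm\epsilon_{\lfloor n/2\rfloor}$, together with $0$ if $n$ is odd.
They have multiplicity one, and the $\epsilon_i$ are independent. Let $W$ be an
irreducible summand of $V_\ell\otimes\bar\Q_\ell$ with a non-zero weight. Its
determinant is de Rham, hence a power of $\chi$ up to finite order. So the weights of $W$
sum to zero and are stable under negation. It follows that the form in (a) is
nondegenerate on $W$, and (d) applies.

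Let $W'$ be a semisimple member above $2$ of the resulting compatible system, and let
$G'$ be the monodromy group of $V_2\oplus W'$. The characteristic polynomial on $W'$
divides the one on $V_2$ for almost all Frobenius elements, and hence for all elements
of $G'$. The kernel of $G'\to G_2$ is therefore unipotent, and it is trivial since $G'$
is reductive. Thus $W'$ is a representation of $G_2$ whose weights occur in $V_2$. It has
a non-zero weight, because $\dim W'\ge2$. The Weyl group is transitive on the non-zero
weights, so $W'$ contains the highest weight of $V_2$. Hence $\dim W=\dim W'=n$, and
$V_\ell$ is absolutely irreducible.

By (b), $G_\ell$ is connected unless $k\equiv1\bmod4$, when it has two components. In
that case, if $G_\ell^{0}$ were reducible, the trace would vanish on the other
component. By compatibility it would vanish on the other component of $G_2=\GO_n$, which
is false. So $G_\ell^{0}$ is irreducible. By the Borel--de Siebenthal classification, a
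proper connected reductive subgroup of maximal rank in $\mathrm{SO}_n$ or
$\mathrm{Sp}_n$ is reducible in the standard representation. Together with (b), this
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We use Chavdarov's sieve \cite{Chav}. For odd $k$, twist $V_\ell$ to make it orthogonal,
and treat each value of $\det(g)$ separately. Call the case $k\equiv1\bmod4$,
$\det(g)=1$ exceptional. Let $\mathcal C$ be a conjugacy class of $W(\mathrm B_r)$,
contained in $W(\mathrm D_r)$ in the exceptional case.

By Theorem \ref{otherl} and (e), for $\ell$ in a set of density one the image modulo
$\ell$ contains the commutator subgroup $\Omega_\ell$ of the isometry group of
$\F_\ell^n$. In the exceptional case we keep only those $\ell$ for which the form is
split. Infinitely many remain, because the form comes from the rational Betti pairing of
$\mathrm M_k$.

Consider a coset of $\Omega_\ell$ in the image, with the prescribed determinant if $k$ is
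odd. Say that an element has type $\mathcal C$ if its unforced eigenvalues are distinct
and the Frobenius of $\F_\ell$ permutes them by an element of $\mathcal C$. We claim that,
for large $\ell$, such elements make up a proportion at least $\eta>0$ of the coset, where
$\eta$ depends only on $n$. Indeed, split off a nondegenerate subspace that carries the
forced eigenvalues, chosen so that the group of its complement has a maximal torus of type
$\mathcal C$. The spinor norm (for odd $k$) or the multiplier (for even $k$) is surjective
on this torus. So the torus gives $\gg\ell^r$ elements of type $\mathcal C$ in the coset.
Each has a centralizer of order $O(\ell^r)$ in the isometry group and is conjugate to
$O(1)$ of the others. The claim follows.

For distinct large $\ell_1,\dots,\ell_t$, the groups $\Omega_{\ell_i}$ are perfect and no
two have a common simple quotient. By Goursat's lemma the image modulo
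$\ell_1\cdots\ell_t$ contains their product. By the Chebotarev theorem, the primes $q$ for
which type $\mathcal C$ occurs modulo none of the $\ell_i$ have density at most
$(1-\eta)^t$. Letting $t$ grow, we see that for $q$ in a set of density one, $P_q$ is
separable and its Galois group meets every such class $\mathcal C$.

By Jordan's lemma this group maps onto the symmetric group on $r$ letters. Outside the
exceptional case it contains a single sign change, so it is $W(\mathrm B_r)$. In the
exceptional case $r\ge2$, and its intersection with $W(\mathrm D_r)$ maps onto the symmetric
group and contains a double sign change. So it contains $W(\mathrm D_r)$. In both cases it is
transitive on the roots.
\end{proof}

\section{Tate classes}
\label{tate}

\begin{cor}
Let $k=7$ or $k\ge9$. Every class in a Tate twist of a tensor power of $V^{\pm}_{k,2}$ that
is fixed by an open subgroup of $\Gal(\Q)$ is a linear combination of permuted products of
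the pairing and, for odd $k$, the determinant. The $2$-adic realization of $\mathrm M_k$ is
semisimple, and its monodromy group is the motivic Galois group of $\mathrm M_k$ with scalars
extended to $\Q_2$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, such a class is fixed by $\mathrm{SO}_{n^{\pm}}$ or
$\mathrm{Sp}_{n^{\pm}}$. The first assertion is then the first fundamental theorem of
invariant theory for these groups. The $2$-adic realization of $\mathrm M_k$ has the
irreducible semisimplification $V^{+}_{k,2}$, so it equals $V^{+}_{k,2}$. Over $\Q_2$, the
motivic Galois group contains $G^{+}_{k,2}$. It lies in the group of similitudes because the
pairing is motivic \cite[Sect. 1]{FSY2}. By Theorem \ref{main} the three groups coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy
and change of weight}. Ann. of Math. \textbf{179} (2014), 501--609.

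\bibitem{Chav} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta
function in a family of curves with large monodromy}. Duke Math. J. \textbf{87} (1997),
151--180.

\bibitem{DHMS} A. D'Agnolo, M. Hien, G. Morando, C. Sabbah, \emph{Topological computation of
some Stokes phenomena on the affine line}. Ann. Inst. Fourier \textbf{70} (2020), 739--808.

\bibitem{Deligne} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois
points}. In: Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989, 79--297.

\bibitem{FSY} J. Fres\'an, C. Sabbah, J.-D. Yu, \emph{Hodge theory of Kloosterman
connections}. Duke Math. J. \textbf{171} (2022), 1649--1747.

\bibitem{FSY2} J. Fres\'an, C. Sabbah, J.-D. Yu, \emph{Quadratic relations between Bessel
moments}. Algebra Number Theory \textbf{17} (2023), 541--602.

\bibitem{FW} L. Fu, D. Wan, \emph{$L$-functions for symmetric products of Kloosterman sums}.
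J. Reine Angew. Math. \textbf{589} (2005), 79--103.

\bibitem{Ihara} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex
multiplications}. Ann. of Math. \textbf{123} (1986), 43--106.

\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}. Ann. of Math.
Studies \textbf{124}, Princeton University Press, 1990.

\bibitem{Khov} A. G. Khovanskii, \emph{Newton polyhedra and toroidal varieties}. Funct. Anal.
Appl. \textbf{11} (1977), 289--296.

\bibitem{Larsen} M. Larsen, \emph{Maximality of Galois actions for compatible systems}. Duke
Math. J. \textbf{80} (1995), 601--630.

\bibitem{LP} M. Larsen, R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in
compatible systems of representations}. Invent. Math. \textbf{107} (1992), 603--636.

\bibitem{LTY} Z. L. Lim, F.-T. Tu, J.-D. Yu, \emph{Galois representations and modularity for
twisted moments of Kloosterman sums}. arXiv:2609.13576.

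\bibitem{PT} S. Patrikis, R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic
representations}. Compos. Math. \textbf{151} (2015), 207--229.

\bibitem{Ribet} K. Ribet, \emph{Galois representations attached to eigenforms with
Nebentypus}. In: Modular functions of one variable V, Lecture Notes in Math. \textbf{601},
Springer, 1977, 17--51.

\bibitem{Yun} Z. Yun, \emph{Galois representations attached to moments of Kloosterman sums and
conjectures of Evans} (with an appendix by C. Vincent). Compos. Math. \textbf{151} (2015),
68--120.

\bibitem{Zarhin} Yu. G. Zarhin, \emph{Families of absolutely simple hyperelliptic jacobians}.
Proc. London Math. Soc. \textbf{100} (2010), 24--54.

\end{thebibliography}

\end{document}
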